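# Deciding Confluence for Non-linear Rewriting Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-linear graph rewriting rules can clone, split and fuse vertices. They have concurrency theorems, but have so far lacked a critical pair theory that decides whether a set of such rules computes a function. We prove that confluence of finite terminating systems is decidable on *open* graphs, parts of which may be inspected and carried along but not matched. The result covers sesqui-pushout (SqPO) and double-pushout (DPO) rewriting along arbitrary spans, on multi- and simple hypergraphs. It allows positive and negative application conditions, for which it appears to be new even for linear rules. For multigraph rules without conditions, one unused edge label makes open and ordinary confluence coincide, so that the latter is decidable too. We further prove an exact critical pair theorem for PBPO⁺ rewriting in every topos, and three undecidability results that delimit the method.

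## 1 Introduction

SqPO rewriting [10] and DPO rewriting along non-linear rules extend the addition and deletion of graph elements by the cloning, splitting and fusing of vertices. Behr, Harmer and Krivine proved concurrency [1] and associativity [2] theorems for such rules, with the aim of making them amenable to static analysis. The classical static analysis in rewriting is that of Knuth and Bendix [16]: a finite terminating term rewriting system is confluent precisely when its finitely many critical pairs are joinable. For graphs, Plump showed that confluence is undecidable even for terminating systems [26], and asked under which conditions it becomes decidable [27]. The known answers [28,4] concern DPO rules. They cover neither cloning nor general negative application conditions, on which many practical rule sets rely.

In this paper, we remove both restrictions. We work with *open graphs*, in which some elements carry tags. A tagged element belongs to the environment. Application conditions see it, and a tagged edge is duplicated or redirected when an incident vertex is cloned or fused, but no rule may match it. A system is *openly confluent* if it is confluent on open graphs. For finite terminating systems, we classify the decidability of open confluence as follows.

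| Rules | No conditions | Positive and negative conditions | Nested conditions |
|---|---|---|---|
| SqPO, DPO | decidable (Thm. 1) | decidable (Thm. 1) | undecidable (Thm. 4) |
| PBPO⁺ | decidable (Thm. 3) | undecidable (Thm. 4) | undecidable (Thm. 4) |

For SqPO and DPO rules, nested conditions become tractable again on invariant classes with a decidable monadic second-order theory. Open confluence implies ordinary confluence. For SqPO and DPO multigraph rules without conditions, the converse holds as soon as one edge label of positive arity is unused (Theorem 2). With negative conditions, ordinary confluence is undecidable however many labels are unused (Theorem 4).

The proofs overcome three obstacles. With cloning, one has to know not only where the vertices of a critical pair go, but also with which multiplicities. With application conditions, no single context is the worst one. We show that joinability depends on a bounded amount of logical information about the context, however long the joining derivations are. Finally, non-linear DPO steps are non-deterministic and can take a context apart edge by edge. We show that this choice needs to be examined in the first step only. The result for PBPO⁺ has a different, categorical proof: every peak arises from a generic one by base change.

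**Related work** The idea of testing a critical pair in an inert context is due to Plump [28]. Bonchi et al. [4] decide confluence for terminating DPO systems with interfaces. They allow non-monic matches, which we do not. Their path extensions treat one particular non-local condition, convexity, by means of finitely many contexts, and are the closest precursor of Theorem 1. Critical pair lemmata for linear rules with conditions were given in [18,13,5,19], and conflicts of such rules are analysed further in [20]; to our knowledge, these do not yield a decision procedure. Confluence on a class of graphs is studied in [7], a recent strengthening of the undecidability result in [6], and parallel independence for SqPO rules in [9]. We know of no earlier critical pair theorem for cloning or for PBPO⁺ [25].

Our description of rules by their effect on individual edges is in the spirit of patch graph rewriting [24]. Lemma 1 adapts the backwards translation technique of [12], and Appendix B.3 uses the classical small model argument for $\exists^*\forall^*$-sentences. The dependent product in Definition 9 is related to the materializations of [11].

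## 2 Graphs, conditions and rules

### 2.1 The categories of multi- and simple hypergraphs

**Definition 1.** Fix finite sets of vertex labels and of edge labels, each edge label having an arity $n\ge0$. A *graph* has finitely many labelled vertices and edges. An edge of arity $n$ is attached to an $n$-tuple of vertices, whose positions are its *tentacles*. Graphs and the maps preserving labels and attachments form the category $\mathbf{Hyp}$. Its full subcategory $\mathbf{SHyp}$ consists of the graphs without *parallel* edges, i.e., without distinct edges that have the same label and tuple.

$\mathbf{Hyp}$ is the category of finite presheaves on a finite category, and thus a topos, while $\mathbf{SHyp}$ is a quasi-topos (compare [15]). With one vertex label and one binary edge label, they are the finite parts of the categories $\mathbf{Graph}$ and $\mathbf{SGraph}$ of [1].

Regular monomorphisms, written $\rightarrowtail$, are the injective morphisms in $\mathbf{Hyp}$ and the inclusions of induced subgraphs in $\mathbf{SHyp}$. A *subgraph* always means a regular subobject. The *elements* of a graph are its vertices and edges in $\mathbf{Hyp}$, and its vertices only in $\mathbf{SHyp}$. We write $V_X$ for the vertex set of $X$.

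We regard a graph as a relational structure on its elements. Vertex labels are unary predicates. An edge label $a$ is a relation $a(e,x_1,\dots,x_n)$ in $\mathbf{Hyp}$, and $a(x_1,\dots,x_n)$ in $\mathbf{SHyp}$.

**Definition 2.** A *condition* over $I$ is a formula whose free variables are elements of $I$, and whose quantifiers range over elements or over sets of vertices. Its *rank* is its quantifier depth. It is *flat* if it is a Boolean combination of *existential* formulas $\exists x_1\cdots\exists x_k\,\psi$ with $\psi$ quantifier-free.

Nested conditions are first-order [14], and are therefore included. A positive (negative) application condition states that the match does (does not) extend to a regular monomorphism from a given larger pattern. Such conditions are flat.

### 2.2 Non-linear rules

Following [1], we write a span as $O\xleftarrow{o}K\xrightarrow{i}I$, with *input* $I$ and *output* $O$, and take regular monomorphisms as matches. To treat all semantics at once, we record what a rule does to a single edge.

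A *shape* over a set $W$ is an expression $(a;p_1,\dots,p_n)$, with $a$ an edge label of arity $n$ and $p_l\in W\cup\{*\}$. For $W\subseteq V_X$, every edge of $X$ has a shape over $W$, obtained by replacing the vertices outside $W$ by $*$.

**Definition 3.** A *local rule* consists of graphs $I$ and $O$, a condition over $I$, and for each shape $\sigma$ over $V_I$ a finite list of *outcomes*. An outcome is a finite multiset of shapes over $V_O$ that have the same label as $\sigma$ and have $*$ in the same positions. The first outcome of a list is its *default*.

- A match $I\rightarrowtail X$ is *admissible* if it satisfies the condition, and if the shape over $V_I$ of every edge outside $I$ has a non-empty list.
- A *direct derivation* $X\Rightarrow Y$ chooses an outcome for every edge $e$ outside $I$. The graph $Y$ has the vertices $(V_X\setminus V_I)\uplus V_O$ and the edges of $O$. For every $e$ and every member of its outcome, it also has an edge of that shape, whose $*$-tentacles are attached as in $e$. These edges are the *descendants* of $e$. In $\mathbf{SHyp}$, parallel edges are then identified.
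- A derivation is a *default derivation* if it chooses only default outcomes.

**Proposition 1.** *In $\mathbf{Hyp}$ and $\mathbf{SHyp}$, the SqPO and the DPO semantics of any span $O\xleftarrow{o}K\xrightarrow{i}I$ are given by local rules. Call a shape over $V_K$ a lift of $\sigma$ if $i$ maps it to $\sigma$. The outcomes for $\sigma$ are the images under $o$ of*

- *the set of all lifts, for SqPO;*
- *the single lifts, for DPO in $\mathbf{Hyp}$;*
- *the non-empty sets of lifts, for DPO in $\mathbf{SHyp}$.*

*Here images are taken as multisets.*

*Proof.* Let $D$ consist of $K$, the vertices of $X$ outside $I$, and one edge for each lift of each edge outside $I$. Consider a graph over $X$ whose part over $I$ is mapped to $K$ over $I$. This map extends uniquely to $D$: the image of every remaining vertex is forced, and every remaining edge must go to the lift determined by its tuple. Hence $D$ is the final pullback complement.

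Pushouts are computed componentwise in $\mathbf{Hyp}$, and in $\mathbf{SHyp}$ by identifying parallel edges afterwards. A pushout complement $K\rightarrowtail D'\to X$ thus has the same vertices as $D$. It contains exactly one lift of each edge outside $I$ in $\mathbf{Hyp}$, and at least one in $\mathbf{SHyp}$. The same description of pushouts, applied to $o$, gives the graph $Y$ of Definition 3. ∎

## 3 Open confluence

A *system* $\mathcal R$ is a finite set of local rules. It is flat if all its conditions are. Throughout, $\mathcal K$ is a class of graphs closed under isomorphism and under direct derivations. If $\mathcal K$ is not mentioned, it is the class of all graphs.

**Definition 4.** An *open graph* is a graph in which some elements carry a *tag* from a fixed infinite set. Isomorphisms must preserve tags.

- A match is admissible if it is admissible for the underlying graph and contains no tagged element.
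- In a direct derivation, vertices outside the match keep their tags, descendants of a tagged edge inherit its tag, and $O$ is untagged.
- $\mathcal R$ is *openly confluent* on $\mathcal K$ if rewriting is confluent, up to isomorphism, on the open graphs whose underlying graph is in $\mathcal K$.

Tags only forbid matches, so termination passes from graphs to open graphs.

**Definition 5.** Let $Y_1\Leftarrow X\Rightarrow Y_2$ be a *peak*, i.e., a pair of direct derivations. Let $S$ be the smallest subgraph of $X$ containing both matches. Vertices and edges of $X$ outside $S$ are called *passive*.

- The peak is *frozen* if every passive element carries a tag of its own.
- Its *skeleton* consists of the two rules, the graph $S$, the two matches, and the outcomes chosen for the edges of $S$.
- The *type* of a passive edge consists of its shape over $V_S$ and the two outcomes chosen for it.
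- The *context* of the peak is the following structure on the passive elements. It has the vertex labels as predicates. In $\mathbf{SHyp}$, it has for each type $\tau$ a relation $R_\tau(\bar z)$, stating that there is an edge of type $\tau$ whose $*$-tentacles are attached to $\bar z$. In $\mathbf{Hyp}$, it has a relation $R_\tau(e,\bar z)$, stating that $e$ is such an edge, and a predicate $\tau(e)$ for the edges of type $\tau$.

There are finitely many skeletons up to isomorphism, and we fix one in each class. For each skeleton there are finitely many types.

Let us illustrate these notions in $\mathbf{Hyp}$, with a nullary edge label $a$ and a binary edge label. Consider two SqPO rules whose input is a vertex together with an $a$-edge, and whose output is a vertex. In $r_1$, the graph $K$ is one vertex. In $r_2$ it consists of two vertices, so that $r_2$ clones the matched vertex and fuses the clones again. The system terminates, since every step consumes an $a$-edge.

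If both rules use the same match, both rewrite $S$ to a single vertex and send the matched vertex to it. A criterion that only tracks vertices would accept this peak. However, a passive edge with one tentacle at the matched vertex has one descendant under $r_1$ and two under $r_2$, and the frozen peak with this context is not joinable. If $r_2$ is given the negative condition that no edge is attached to the matched vertex, this context disappears. Every step then just removes an untagged $a$-edge, and the system is openly confluent.

## 4 Critical pair theorem for non-linear SqPO and DPO rewriting

Fix $q\ge1$ bounding all arities and the ranks of all conditions of $\mathcal R$. The *test sentences* are the sentences about contexts of rank at most $q$. If $\mathcal R$ is flat, we take only the existential sentences with at most $q$ variables.

**Definition 6.** Two frozen peaks are *equivalent* if they have the same skeleton and their contexts satisfy the same test sentences. A *set of critical pairs* for $\mathcal K$ is a set of frozen peaks with source in $\mathcal K$ that meets every equivalence class of such peaks. A peak is *resolved* if default derivations from its two ends lead to isomorphic open graphs.

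The first main result is the following.

**Theorem 1.** *Let $\mathcal R$ be a system over $\mathbf{Hyp}$ or $\mathbf{SHyp}$ that terminates on $\mathcal K$.*

1. **Finiteness:** *There is a finite set of critical pairs for $\mathcal K$.*
2. **Completeness:** *For any set of critical pairs, $\mathcal R$ is openly confluent on $\mathcal K$ if and only if all its members are resolved.*
3. **Decidability:** *A finite set of critical pairs is computable, and open confluence on $\mathcal K$ is decidable, in each of the following cases.*
   - *(a) $\mathcal R$ is flat and $\mathcal K$ is the class of all graphs.*
   - *(b) It is decidable whether a monadic second-order sentence, with quantifiers over vertices, edges and sets of these, has a model in $\mathcal K$. For SqPO rules over $\mathbf{SHyp}$, quantifiers over vertices and vertex sets suffice.*

*Proof.* See Appendix B. ∎

Case (a) extends to invariant classes defined by finitely many forbidden patterns, by adding these as negative conditions to every rule. Case (b) applies to the monadic second-order definable classes of bounded tree-width, and in its second form to the definable classes of simple directed graphs of bounded clique-width [12].

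Suppose that a confluence proof closes each peak by rewriting only the overlap and what is produced from it, and identifies the two results by an isomorphism that respects the context. Such a proof joins all frozen peaks, and so establishes open confluence. Theorem 1 thus decides exactly when an argument of this kind exists. It also allows one to compare two systems.

**Corollary 1.** *Given two flat, terminating and openly confluent systems, it is decidable whether they assign the same normal form to every open graph.*

*Proof.* See Appendix B.4. ∎

For SqPO and DPO rules over $\mathbf{Hyp}$ without conditions, contexts can be replaced by vectors of multiplicities. The *options* of a vertex $v$ of $I$ are the following vectors in $\mathbb N^{V_O}$: the single vector $\sum_{i(k)=v}o(k)$ for SqPO, and the unit vectors $o(k)$ with $i(k)=v$ for DPO. A vertex outside the match has itself as its only option.

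By Proposition 1, an outcome is obtained by choosing an option for every tentacle and multiplying out. We fix a default option for each vertex that has options, and take the resulting outcomes as defaults. A default step then transports vectors of vertices linearly. The transport of a vector is undefined if its support contains a vertex without options.

**Definition 7.** Consider a skeleton, with its steps $C_1\Leftarrow S\Rightarrow C_2$. A *port* is a triple $t=(v,x_1,x_2)$, where $v\in V_S$ and $x_j$ is an option of $v$ in the $j$-th step. A default derivation $C_j\Rightarrow^*N_j$ is *safe* if it transports $x_j$ to a defined vector $M_j(t)$ for every port $t$. The skeleton is *strongly joinable* if there are safe derivations and an isomorphism $\varphi:N_1\to N_2$ with $\varphi M_1(t)=M_2(t)$ for all ports $t$.

**Theorem 2.** *Let $\mathcal R$ be a finite terminating set of SqPO or DPO rules over $\mathbf{Hyp}$, with arbitrary spans and without conditions. Suppose that some edge label of positive arity occurs in no rule. Then the following are equivalent, and hence decidable:*

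1. *$\mathcal R$ is confluent on ordinary graphs.*
2. *Every skeleton is strongly joinable.*
3. *$\mathcal R$ is openly confluent.*

*Proof.* See Appendix C. ∎

## 5 Critical pair theorem for PBPO⁺ rewriting

A PBPO⁺ rule [25] types its context, so it can impose global requirements such as colourability and can transform the entire host object. In this section, $\mathbf C$ is either a topos or $\mathbf{SHyp}$ with all arities at most two.

**Definition 8.** A *PBPO⁺ rule* consists of morphisms $I\rightarrowtail I'\leftarrow K'$ and $K\to O$, where $K=I\times_{I'}K'$.

- An *adherence* is a morphism $\alpha:X\to I'$ such that $\alpha^{-1}(I)\to I$ is an isomorphism. It determines a match $m:I\rightarrowtail X$ and a direct derivation $X\Rightarrow Y$, where $D=X\times_{I'}K'$ and $Y=D+_KO$.
- An *open object* is a morphism $\lambda:X\to\Lambda$, where $\Lambda$ is equipped with a point $b:1\to\Lambda$. A direct derivation is allowed if $\lambda m$ factors through $b$. Its result is mapped to $\Lambda$ via $D\to X\to\Lambda$ and $O\to1\to\Lambda$. Isomorphisms are taken over $\Lambda$.

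For graphs, this gives the same notion of open confluence as tags do. A morphism $\lambda$ tags each element by its image, unless that image lies in $b$. Conversely, a tagging is recorded by a morphism into a graph $\Lambda$ containing all combinations of labels and tags. Both translations preserve and reflect steps and isomorphisms.

For $S\rightarrowtail X$, write $X/S$ for the pushout of $1\leftarrow S\rightarrowtail X$, pointed by $1\to X/S$.

**Definition 9.** Given two rules, let $P=I_1'\times I_2'$. Let $v:V\rightarrowtail P$ be the smallest regular subobject containing $I_1\times I_2'$ and $I_1'\times I_2$. An *overlap* is a morphism $\sigma:S\to V$ whose components $S\to I_j'$ are adherences. To an overlap we associate a morphism $U\to P$ whose pullback along $v$ is $\sigma$.

- In a topos, $U\to P$ is the dependent product $\Pi_v(\sigma)$.
- In $\mathbf{SHyp}$, a *profile* consists of a vertex $p$ of $P$ outside $V$ and a set of edges between a new vertex and $S$. These edges must be mapped to edges of $P$ when the new vertex is sent to $p$. The graph $U$ consists of $S$, a new vertex over $p$ with these edges for every profile, and all edges among the new vertices that are mapped to edges of $P$.

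The components $U\to I_j'$ are adherences whose matches lie in $S$. The resulting peak on the open object $U\to U/S$ is the *generic peak* of $\sigma$.

**Theorem 3.** *Let $\mathcal R$ be a set of PBPO⁺ rules over $\mathbf C$.*

1. **Completeness:** *$\mathcal R$ is locally confluent on open objects if and only if all its generic peaks are joinable.*
2. **Decidability:** *Let $\mathbf C$ be the category of finite presheaves on a finite category, or $\mathbf{SHyp}$ with arities at most two. If $\mathcal R$ is finite and terminating, its open confluence is decidable.*

*Proof.* See Appendix D. ∎

The theorem covers SqPO and AGREE rules [8], which are PBPO⁺ rules by [25]. In a topos it also covers non-linear DPO rules (Appendix D.3). It thus applies to structures beyond hypergraphs, such as finite simplicial sets of bounded dimension.

## 6 Limits of decidability

The hypotheses of the preceding theorems cannot simply be dropped.

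**Theorem 4.** *For finite terminating systems over $\mathbf{Hyp}$, with the labels as part of the input, the following are undecidable:*

1. *ordinary confluence of linear rules with negative application conditions, however many labels are unused;*
2. *open confluence of linear rules with first-order conditions;*
3. *open confluence of PBPO⁺ rules with negative application conditions.*

*Proof.* See Appendix E. ∎

Negative conditions and typed contexts are therefore each compatible with decidability, but their combination is not.

## 7 Conclusion and outlook

We have shown that the Knuth–Bendix method extends to graph rewriting with cloning, splitting, fusing and negative application conditions, once graphs are allowed a passive environment. The resulting criteria are necessary as well as sufficient, and they decide ordinary confluence for condition-free multigraph rules with a spare label.

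Several questions remain. Our procedures enumerate many more peaks than should be needed, and adapting initial conflicts [19] to non-linear rules would make them more practical. We do not know whether Theorem 3 has an analogue in every quasi-topos. Finally, a completion procedure would require termination orders that are compatible with cloning.

## A Collection of auxiliary properties

- **Newman's lemma** [23]. A terminating, locally confluent relation is confluent.
- **Sentences of bounded rank** [21]. Over a finite relational vocabulary, there are finitely many monadic second-order sentences of rank at most $q$ up to equivalence, and a finite list containing representatives of all of them is computable. The same holds for our test sentences. Hence, for a given finite structure, one can compute a sentence defining the structures that satisfy the same test sentences.
- **Base change.** In a quasi-topos, each pullback functor $g^*$ has a right adjoint $\Pi_g$, and so preserves pushouts. If $g$ is monic, the counit $g^*\Pi_g\to\mathrm{id}$ is an isomorphism.
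- **Van Kampen property** [17]. In a topos, monomorphisms are stable under pushout, and pushouts along them are pullbacks. Consider a commutative cube whose bottom face is such a pushout and whose two back faces are pullbacks. Its top face is a pushout if and only if its two front faces are pullbacks.
- **Undecidable problems.** It is undecidable whether a deterministic two-counter machine halts from empty counters [22], whether a first-order sentence about a binary relation has a finite model [21], and whether a finite set of Wang tiles tiles the plane [3]. By compactness, the last property is equivalent to tiling $\mathbb N^2$, and to tiling all finite squares.

## B Proof of Theorem 1

### B.1 Default derivations from a frozen peak

Let $Y_1\Leftarrow X\Rightarrow Y_2$ be a frozen peak. Let $Z$ be either $X$ or the result of a default derivation from some $Y_j$. The untagged elements of $Z$ form a subgraph $C$, which we call its *core*. The rest of $Z$ consists of the passive vertices, which are never matched, and of the iterated descendants of the passive edges.

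We claim that $C$ depends only on the skeleton, on $j$, and on the sequence of rules and matches. We also claim that the shapes over $V_C$ of the descendants of a passive edge depend only on these data and on the type $\tau$ of the edge. We denote the multiset of these shapes by $\Delta(\tau)$, to be read as a set in $\mathbf{SHyp}$. Both claims follow by induction.

- For $Z=X$, the core is $S$, and the shape is part of the type.
- For $Z=Y_j$, the outcomes are recorded in the skeleton and in the types.
- Every later match lies in the core. The shape of an edge over the matched vertices, and hence its default outcome, is therefore determined by its shape over $V_C$.
- Descendants of core edges lie in the new core. Descendants of passive edges do not: in $\mathbf{Hyp}$ they are tagged, and in $\mathbf{SHyp}$ they keep a passive vertex.
- Parallel edges have the same default outcome, so identifying them in $\mathbf{SHyp}$ does not interfere.

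**Lemma 1.** *Let $c$ be a formula of rank at most $q$, flat if $\mathcal R$ is flat, with its free variables assigned to elements of $C$. There is a Boolean combination $c'$ of test sentences such that $Z$ satisfies $c$ if and only if the context satisfies $c'$. The sentence $c'$ depends only on $c$, the assignment, $C$, and the multisets $\Delta(\tau)$ of the types that occur.*

*Proof.* Every element of $Z$ is of one of finitely many *kinds*: a particular element of $C$, a passive vertex, or, in $\mathbf{Hyp}$, the $l$-th descendant of a passive edge of type $\tau$. In the last two cases, the element is determined by its kind and one element of the context, its *representative*. Once the kinds of its variables are fixed, an atomic formula becomes a quantifier-free formula about their representatives.

- Equality means equal kinds and equal representatives. Vertex labels, and relations all of whose arguments are in $C$, are read off directly.
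- In $\mathbf{SHyp}$, consider $a(x_1,\dots,x_n)$ with a non-empty list $\bar z$ of passive arguments. Replacing these by $*$ gives a shape over $V_C$. The atom is equivalent to the disjunction of the $R_\tau(\bar z)$ over those $\tau$ for which $\Delta(\tau)$ contains this shape.
- In $\mathbf{Hyp}$, consider $a(y,x_1,\dots,x_n)$, where $y$ is the $l$-th descendant of an edge $e$ of type $\tau$, and the $x$'s are vertices. The atom is equivalent to $R_\tau(e,\bar z)$ if the $l$-th member of $\Delta(\tau)$ is the shape just described, and is false otherwise. All remaining atoms of this form are false.

Translate $\exists x$ into a disjunction over the kinds of $x$. This needs no quantifier for an element of $C$, and one quantifier over the representative otherwise. Translate a quantifier over vertex sets into a disjunction over the subsets of $V_C$, followed by one quantifier over sets of passive vertices. Membership atoms then become quantifier-free as well.

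The rank does not increase. Moreover, an existential formula with $k$ quantified variables becomes a disjunction of existential sentences with at most $k$ variables. ∎

The size of $c'$ may grow with the derivation, but its rank does not. Note also that the proof does not use that the two matches of the peak satisfy their conditions.

**Lemma 2.** *Let $\pi$ and $\pi'$ be equivalent frozen peaks.*

1. *The same sequences of rules and matches give default derivations from the $j$-th ends of $\pi$ and of $\pi'$.*
2. *If two such derivations, one from each end, have isomorphic results for $\pi$, they have isomorphic results for $\pi'$.*

*In particular, $\pi$ is resolved if and only if $\pi'$ is.*

*Proof.* The occurrence of a type is expressed by an existential sentence with at most $q$ variables. Hence the same types occur in $\pi$ and $\pi'$.

For 1, we use induction on the length of the sequence. The graphs reached so far have the same $C$ and $\Delta$. A morphism into the core is a regular monomorphism into the whole graph if and only if it is one into $C$. By Lemma 1, it satisfies its condition on one side if and only if it does on the other. Whether some edge has an empty list of outcomes depends only on $C$ and on the $\Delta(\tau)$ for the occurring types. So the same matches are admissible.

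For 2, let $Z_1\cong Z_2$ be the results for $\pi$, with data $C_j$ and $\Delta_j$. The isomorphism preserves tags. It therefore fixes every passive vertex and restricts to an isomorphism $\varphi:C_1\to C_2$. We show that $\varphi$, together with the identity on passive vertices, extends to an isomorphism of the results for $\pi'$.

- In $\mathbf{Hyp}$, the edges carrying the tag of a passive edge are exactly its descendants. Hence $\varphi\Delta_1(\tau)=\Delta_2(\tau)$ for every occurring type $\tau$. For each passive edge of $\pi'$, this equation gives a bijection between its descendants on the two sides that is compatible with $\varphi$. These bijections form the required extension.
- In $\mathbf{SHyp}$, the vertex bijection fails to be an isomorphism precisely if, for some label and some tuple, there is an edge on one side only. Fix the label and the core entries of the tuple. By the translation of atoms in Lemma 1, such a failure is a quantifier-free property of at most $q$ passive vertices. Its occurrence is thus expressed by a test sentence. This sentence is false for $\pi$, and hence for $\pi'$. ∎

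### B.2 "Finiteness" and "Completeness" parts

There are finitely many skeletons, and for each of them finitely many test sentences up to logical equivalence. This proves finiteness.

Suppose that $\mathcal R$ is openly confluent on $\mathcal K$. Continue both ends of a critical pair by default steps for as long as possible. This process stops by termination. Whenever some step is possible, so is the default step at the same match. Both results are therefore normal forms of the source, and so they are isomorphic.

Conversely, suppose that all critical pairs are resolved, and consider any peak of open graphs with source in $\mathcal K$.

- Remove all tags, and give every passive element a new tag of its own. This produces a frozen peak.
- This peak is equivalent to a critical pair, so it is resolved by Lemma 2.
- In the joining derivations, replace each new tag by the original tag of its element, or by no tag if there was none. Matches remain admissible, since conditions and outcomes ignore tags and no untagged element acquires one. The final isomorphism still preserves tags.

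The subgraph $S$ was untagged from the start, so this recovers the original peak together with a join. Newman's lemma now gives open confluence.

### B.3 "Decidability" part

Given a finite set of critical pairs, compute one maximal default derivation from each end of each pair. If the two results are isomorphic for all pairs, $\mathcal R$ is openly confluent by B.2. Otherwise, we have found an open graph with two distinct normal forms. It remains to compute a set of critical pairs.

**Case (a).** Let $\pi$ be a frozen peak with source $X$. Among the induced substructures of its context with at most $q$ elements, choose one from each isomorphism class. In $\mathbf{Hyp}$, add the passive vertices attached to the chosen edges. Let $B$ be the set of all these elements. Its size has a bound $N$ that is computable from $q$ and the number of labels and types.

Let $X'$ be the subgraph of $X$ formed by $S$ and $B$, and restrict the chosen outcomes to $X'$. The new context is the substructure induced on $B$. By the choice of $B$, it satisfies the same existential sentences with at most $q$ variables as the old one, and in particular has the same types. By Lemma 1 for $Z=X$, both matches still satisfy their conditions in $X'$. We thus obtain a frozen peak equivalent to $\pi$.

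Consequently, the frozen peaks with at most $N$ passive elements form a set of critical pairs. Up to isomorphism and renaming of tags, this set is finite and computable.

**Case (b).** Fix a skeleton and a sentence $\chi$ about contexts. Consider the property of a graph $X$ of being the source of a frozen peak with this skeleton whose context satisfies $\chi$. It is expressed by a computable monadic second-order sentence, which quantifies existentially over the elements of $S$ and over a partition of the other edges into types. The sentence then checks that the types agree with the shapes, that the two conditions hold, and that $\chi$ holds. For SqPO rules over $\mathbf{SHyp}$, the type of an edge is determined by its shape, so no quantification over edges is needed.

Start with the empty set of peaks. Let $\chi$ state that the context differs on some test sentence from each of those found so far (Appendix A). If the resulting sentence has a model in $\mathcal K$, find one by enumeration, add a corresponding peak, and repeat. Membership in $\mathcal K$ is decidable, since each graph is described up to isomorphism by a sentence. By finiteness, the loop stops with a set of critical pairs for this skeleton. ∎

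### B.4 Proof of Corollary 1

Let $\mathcal R$ and $\mathcal R'$ be the two systems, and choose $q$ for their union. A *frozen step* of a rule $r$ is a frozen peak $X\Leftarrow X\Rightarrow Y$ formed by $r$ and by the rule that has the same input and match but changes nothing. As in B.3, compute representatives of all frozen steps, and test the following.

- For each representative step of $\mathcal R$, the graphs $X$ and $Y$ have the same $\mathcal R'$-normal form.
- For each representative step of $\mathcal R'$, the graph $X$ is $\mathcal R$-reducible.

Both tests succeed if the two systems have the same normal forms. Conversely, suppose that they succeed. By Lemma 2, and by restoring tags as in B.2, both properties hold for all steps of open graphs. The $\mathcal R$-normal form of any open graph $X$ then has the same $\mathcal R'$-normal form as $X$, and is $\mathcal R'$-irreducible. So it is the $\mathcal R'$-normal form of $X$. ∎

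## C Proof of Theorem 2

The implication from 3 to 1 is immediate, and decidability of 3 follows from Theorem 1.

**From 2 to 3.** Consider a frozen peak, and take the safe derivations and the isomorphism $\varphi$ of its skeleton.

- Each tentacle of a passive edge at a vertex of $S$ determines a port, via the options chosen for it in the two steps.
- At each stage, the descendants of the edge are obtained by replacing these tentacles by the current vectors of their ports and multiplying out.
- By safety, no descendant has a tentacle at a vertex without options. The safe derivations therefore apply to the ends of the frozen peak.
- From $\varphi M_1(t)=M_2(t)$ for all ports, we get $\varphi\Delta_1(\tau)=\Delta_2(\tau)$ for all occurring types. Thus $\varphi$ extends to an isomorphism, as in Lemma 2.

Every frozen peak is resolved, and Theorem 1 applies.

**From 1 to 2.** Let $s$ be the unused label, of arity $n\ge1$. Fix a skeleton and number its ports $t=0,1,\dots$. By termination, there are maximal safe derivations $C_j\Rightarrow^*N_j$ for $j=1,2$. None of the graphs involved contains an $s$-edge. Choose an integer $B\ge2$ larger than $M_j(t)(u)^n$ for all $j$, $t$ and $u\in V_{N_j}$.

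For each port $t=(v,x_1,x_2)$, add to $S$ exactly $B^t$ edges labelled $s$, with all tentacles at $v$. Extend the $j$-th step by choosing $x_j$ for all these tentacles. This gives a peak of ordinary graphs.

- No $s$-edge is ever matched. If the current vector of a port is $M$, each of its $s$-edges has the descendants $M^{\otimes n}$. These touch precisely the vertices in the support of $M$.
- Hence a default step is possible in the extended graph if and only if it is possible and safe in the graph without $s$-edges.
- The chosen derivations therefore apply to the extended peak, and by maximality they end in normal forms.

By confluence, these normal forms are isomorphic. Removing the $s$-edges leaves an isomorphism $\varphi:N_1\to N_2$. Counting the $s$-edges with all tentacles at $u$, respectively at $\varphi u$, gives
$$\sum_t B^t\,M_1(t)(u)^n=\sum_t B^t\,M_2(t)(\varphi u)^n .$$
Uniqueness of base-$B$ expansions yields $M_1(t)(u)=M_2(t)(\varphi u)$ for all $t$ and $u$. ∎

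## D Proof of Theorem 3

### D.1 "Completeness" part

Call a point-preserving morphism $g:\Lambda_1\to\Lambda$ *strict* if the point of $\Lambda_1$ is the pullback along $g$ of the point of $\Lambda$.

**Lemma 3.** *Composition with a point-preserving morphism, and pullback along a strict morphism, map direct derivations of open objects to direct derivations.*

*Proof.* The first statement is immediate from Definition 8. For the second, let $X\Rightarrow Y$ be a step over $\Lambda$, with adherence $\alpha$ and intermediate object $D$.

- The objects $I$, $K$ and $O$ lie over the point. By strictness, the projections from $g^*I$, $g^*K$ and $g^*O$ onto them are isomorphisms.
- The preimage of $I$ under $g^*X\to X\xrightarrow{\alpha}I'$ is $g^*I\cong I$. This composite is therefore an adherence, and its match lies over the point of $\Lambda_1$.
- By pasting of pullbacks, its intermediate object is $g^*X\times_XD=g^*D$.
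- Since $g^*$ preserves pushouts, its result is $g^*D+_KO\cong g^*Y$. ∎

Generic peaks are peaks of open objects, so their joinability is necessary. Conversely, consider a peak on $\lambda:X\to\Lambda$ with adherences $\alpha_1,\alpha_2$. Put $\beta=(\alpha_1,\alpha_2):X\to P$ and $S=\beta^{-1}(V)$. Then $S$ is the smallest regular subobject containing both matches, and $\beta$ restricts to an overlap $\sigma:S\to V$. Let $U$ be the object associated with $\sigma$.

There is a morphism $f:X\to U$ over $P$ that is the identity on $S$ and satisfies $f^{-1}(S)=S$. In a topos, it is the adjoint transpose of $v^*\beta\cong\sigma$. In $\mathbf{SHyp}$, it sends each vertex outside $S$ to its profile, formed by its image in $P$ and its edges to and from $S$. Let $g:X/S\to U/S$ be the induced morphism. We claim that $g$ is strict and that
$$X\cong U\times_{U/S}X/S .$$

- In a topos, form the cube whose top and bottom faces are the pushouts defining $X/S$ and $U/S$, with vertical morphisms $\mathrm{id}_S$, $\mathrm{id}_1$, $f$ and $g$. Its back faces are pullbacks, because $f^{-1}(S)=S$. By the van Kampen property, so are its front faces. These are the two claims.
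- In $\mathbf{SHyp}$, strictness is clear, and the comparison morphism is bijective on vertices. It remains to see that it reflects edges. A tuple avoiding $S$ carries an edge in $X/S$ only if it does in $X$. A tuple meeting $S$ either lies in $S$ or consists of a vertex of $S$ and one outside $S$. By the definition of profiles, its image carries an edge in $U$ only if it does in $X$.

Since $f$ lies over $P$, pullback along $g$ maps the generic peak of $\sigma$ to the peak with adherences $\alpha_1,\alpha_2$ on $X\to X/S$. Both matches lie over the point of $\Lambda$, hence so does $S$. Thus $\lambda$ factors through a point-preserving morphism $X/S\to\Lambda$, and composing with it gives the original peak. By Lemma 3, these two operations carry a join of the generic peak to a join of the original one.

### D.2 "Decidability" part

In an overlap, $S$ is generated by the two matches, so its size is bounded. Hence there are finitely many overlaps up to isomorphism, and they can be enumerated.

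Each $U$ is finite and computable. In $\mathbf{SHyp}$ this is clear. For presheaves, the elements of $U$ over an element $p:y(c)\to P$ are the morphisms $v^*p\to\sigma$ over $V$, where $y(c)$ is the representable presheaf on $c$.

A finite object admits finitely many steps, all computable. By termination and König's lemma, it has finitely many reducts. Joinability of the generic peaks is thus decidable, and Newman's lemma completes the proof. ∎

### D.3 Non-linear DPO rules as PBPO⁺ rules

Let $O\leftarrow K\to I$ be a span in a topos, and let $K\rightarrowtail T(K)$ be the partial map classifier. Put $K'=T(K)$ and $I'=I+_KT(K)$. This pushout is a pullback, so we obtain a PBPO⁺ rule.

Pulling the pushout back along an adherence $X\to I'$ gives a pushout complement $K\rightarrowtail D\to X$. Conversely, given such a complement, let $D\to T(K)$ classify the partial map $D\leftarrowtail K=K$. It induces a morphism $X\to I'$. By the van Kampen property, this is an adherence and $D\cong X\times_{I'}K'$. The two rules therefore have the same steps.

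## E Proof of Theorem 4

In all three reductions, certain nullary labels are designated as *control labels*. Each rule replaces one control edge by another, and applies only if no further control edge is present. This is a negative application condition.

### E.1 Ordinary confluence with negative conditions

Let $M$ be a deterministic two-counter machine with initial state $p_0$. The control labels are $\mathsf{start}$, $\mathsf{done}$ and the states of $M$. There are further nullary labels $c_1,c_2$ for the counters and $t$ for a clock. The rules replace edges as follows.

- $\mathsf{start}\to\mathsf{done}$ and $\mathsf{start}\to p_0$, both provided that there is no $c_1$- or $c_2$-edge.
- For an increment instruction, $p+t\to p'+c_k$.
- For a test-and-decrement instruction, $p+t+c_k\to p'$, and also $p+t\to p''$ provided that there is no $c_k$-edge.
- For each non-halting state, $p\to\mathsf{done}$ provided that there is no $t$-edge.
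- $\mathsf{done}+x\to\mathsf{done}$ for $x\in\{c_1,c_2,t\}$.

The system terminates: control passes from $\mathsf{start}$ through the states to $\mathsf{done}$, each instruction consumes a $t$-edge, and each step at $\mathsf{done}$ removes an edge. Vertices and edges with other labels play no role.

In a machine state, the next step is unique up to isomorphism. At $\mathsf{done}$, all orders of removal give the same result. So only $\mathsf{start}$ can have two normal forms. With $n$ clock edges and empty counters, the first rule leads to $\mathsf{done}$ without clock or counter edges. The second leads to the same graph, unless $M$ halts within $n$ steps, in which case it ends in the halting state. The system is therefore confluent if and only if $M$ does not halt.

### E.2 First-order conditions

Take the rules $\mathsf{start}\to\mathsf{left}$ and $\mathsf{start}\to\mathsf{right}$. Give both, as a further condition, a first-order sentence $\phi$ about the adjacency relation of a binary edge label. The system terminates, and it is openly confluent if and only if $\phi$ has no finite model.

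### E.3 PBPO⁺ rules with negative conditions

Let $W$ be a non-empty finite set of Wang tiles. We use one vertex label, a unary edge label $\mathsf{zero}$, and edge labels $\mathsf{hor}$ and $\mathsf{ver}$ of arity five.

- An edge $\mathsf{hor}(c,c',x,x',y)$ declares $x$ to be the predecessor of $x'$. It gives $c$ the coordinates $(x,y)$ and $c'$ the coordinates $(x',y)$.
- An edge $\mathsf{ver}(c,c',x,y,y')$ declares $y$ to be the predecessor of $y'$. It gives $c$ the coordinates $(x,y)$ and $c'$ the coordinates $(x,y')$.

Call a graph *consistent* if no vertex receives two predecessors or two pairs of coordinates, and no vertex with a $\mathsf{zero}$-edge receives a predecessor. Every violation involves at most two edges. Consistency is thus a finite conjunction of negative application conditions.

Let $H$ be the graph with the vertices $(\varepsilon,\theta)\in\{0,1\}\times W$ and the following edges.

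- There is a $\mathsf{zero}$-edge at each vertex with $\varepsilon=1$.
- There is an edge $\mathsf{hor}(c,c',x,x',y)$ whenever $\varepsilon(x)\le\varepsilon(x')$ and, in case $\varepsilon(x)=\varepsilon(y)=1$, the tile $\theta(c')$ fits to the right of $\theta(c)$.
- There is an edge $\mathsf{ver}(c,c',x,y,y')$ whenever $\varepsilon(y)\le\varepsilon(y')$ and, in case $\varepsilon(x)=\varepsilon(y)=1$, the tile $\theta(c')$ fits above $\theta(c)$.

**Lemma 4.** *Every consistent graph over these labels has a morphism to $H$ if and only if $W$ tiles $\mathbb N^2$.*

*Proof.* Fix a tiling and a consistent graph. Say that $x$ has *depth* $n$ if passing $n$ times to the predecessor leads from $x$ to a vertex with a $\mathsf{zero}$-edge. By consistency, a vertex has at most one depth. If the predecessor of $x'$ has depth $n$, then $x'$ has depth $n+1$.

Put $\varepsilon(x)=1$ exactly when $x$ has a depth. If $c$ has coordinates of depths $n$ and $n'$, let $\theta(c)$ be the tile at $(n,n')$. Otherwise, choose $\theta(c)$ arbitrarily. This defines a morphism to $H$.

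Conversely, for $n\ge2$, take the vertices $i$ and $(i,j)$ for $0\le i,j<n$, a $\mathsf{zero}$-edge at $0$, and all edges
$$\mathsf{hor}\big((i,j),(i+1,j),i,i+1,j\big),\qquad \mathsf{ver}\big((i,j),(i,j+1),i,j,j+1\big)$$
whose entries exist. This graph is consistent. Under a morphism to $H$, induction gives $\varepsilon(i)=1$ for all $i$, so $\theta$ tiles the $n\times n$ square. ∎

Now take the rules $\mathsf{start}\to\mathsf{left}$ and $\mathsf{start}\to\mathsf{right}$, both conditional on consistency. These are SqPO rules, and hence PBPO⁺ rules. Add the PBPO⁺ rule in which $I$ is a $\mathsf{right}$-edge, $I'=I+H$, $K'=H$, and $O$ is a $\mathsf{left}$-edge. It applies precisely when the rest of the graph has a morphism to $H$, and it leaves this rest unchanged.

The system terminates. Its only peaks with distinct ends are
$$G+\mathsf{left}\;\Leftarrow\;G+\mathsf{start}\;\Rightarrow\;G+\mathsf{right},$$
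with $G$ consistent and free of control edges. Whatever the tags on $G$, such a peak is joinable if and only if $G$ has a morphism to $H$. By Lemma 4, the system is openly confluent if and only if $W$ tiles $\mathbb N^2$. ∎
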